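\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\real}{\Vdash}
\newcommand{\forc}{\Vvdash}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\res}{{\restriction}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\down}{{\downarrow}}

\begin{document}
\title{A program for Zorn's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Realizability turns a proof in intuitionistic set theory IZF into a program which computes the integers whose existence is asserted. The axiom of choice cannot be treated in this way, because it implies the excluded middle. Zorn's lemma does not imply it, but is false in realizability toposes. We give a program for the unrestricted Zorn's lemma, by means of a class forcing over Kleene's realizability which adds no set of integers. Thus Zorn's lemma is consistent with IZF, dependent choice, Markov's principle and Church's thesis. We deduce that it is conservative over IZF for all arithmetical and $\Pi^1_1$ sentences.
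\end{abstract}

\maketitle

\section*{Introduction}
In order to run a proof as a program, one needs a program for each axiom that it uses. Classical realizability supplies them for ZF \cite{kri12}. Dependent choice is handled by bar recursion \cite{bbc} or by a clock \cite{kri03}, and Krivine \cite{kri21} obtained a program for the full axiom of choice (AC) by forcing over a realizability model. Such programs find solutions of equations. They cannot compute witnesses for arbitrary statements, since classical logic proves that there are non recursive functions.

Intuitionistic set theory IZF has no such limitation. Kleene's realizability extends to it \cite{mcc}, and a proof of $\forall m\exists n\,A(m,n)$ gives a program for $n$, however complex $A$ may be. We cannot add AC, which brings back the excluded middle \cite{dia}. But much of algebra and analysis uses choice through \emph{Zorn's lemma}, and this principle does not imply the excluded middle: it holds in all Heyting-valued models over ZFC \cite{gra,bell}.

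These models give no programs, because every arithmetical sentence keeps its classical truth value in them. Realizability, for its part, \emph{refutes} Zorn's lemma: Bauer and Lumsdaine \cite{bau,bl} showed that even the Bourbaki--Witt fixed point principle fails in realizability toposes. Computational interpretations exist for restricted forms of the lemma in the language of finite types \cite{pow}. To our knowledge, it was not known whether Zorn's lemma is compatible with Church's thesis, nor whether it proves new theorems of arithmetic over IZF.

Both questions are settled here. Call a set \emph{trichotomous} if any two of its elements $a,b$ satisfy $a\in b\lor a=b\lor b\in a$; such a set is well ordered by $\in$. We realize the following axiom, which implies Zorn's lemma and is classically equivalent to AC:
\begin{center}
(WQ)\quad\emph{Every set is the image of a trichotomous set by some function.}
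\end{center}
The results are the following.
\begin{itemize}
\item A proof of a sentence of second order arithmetic in IZF + WQ, with dependent choice, Church's thesis and Markov's principle, gives a program which realizes it in Kleene's sense. So this theory is consistent if ZF is (Theorem~\ref{main}).
\item Every arithmetical or $\Pi^1_1$ theorem of IZF + WQ is a theorem of IZF (Theorem~\ref{cons}).
\end{itemize}
The program for WQ also serves for AC in classical proofs (Remark~\ref{classical}).

As in \cite{kri21}, we force over a realizability model, and the program realizes the statement that the axiom is forced. In Krivine's model, it is enough to well order a single set. In Kleene's model the trichotomous well orderings have bounded length \cite{bl}, so we must add a proper class of them, and the difficulty is to keep the power set axiom. The idea of restoring choice by adding ever longer well orderings with ever more closed forcing occurs, over ZF with large cardinals, in Woodin \cite{woo}. No large cardinal is used here.

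\subsection*{Outline of the paper}
\begin{description}
\item[Section 1] The realizability model $\cN$ and its copy $\cO$ of the classical ordinals, which is well founded but not linearly ordered. This is the only part of the construction which deals with realizers.
\item[Section 2] The forcing conditions. They are sets of rules for building a linearly ordered subclass of $\cO$. The central result is Theorem~\ref{red}.
\item[Section 3] The generic extension $\cN[G]$. It satisfies IZF + WQ and has the same second order arithmetic as $\cN$.
\item[Section 4] The program for Zorn's lemma.
\item[Section 5] Elimination of WQ from proofs of arithmetical and $\Pi^1_1$ sentences.
\end{description}

\section{The realizability model}\label{s1}
The theory IZF has $\in$-induction, separation for all formulas, power set and collection \cite{bee}. We write RDC for dependent choice on definable classes. Church's thesis CT says that every function from $\omega$ to $\omega$ is recursive. Markov's principle MP says that a decidable subset of $\omega$ which is not empty has an element.

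The ground model $\cM$ satisfies ZF + V = L. A \emph{name} is a set of pairs $(n,a)$, where $n$ is an integer and $a$ is a name. Let $e_0,e_1$ be the components of the integer $e$, and let $en$ be the result of program $e$ on input $n$. Realizability is defined in $\cM$ by:
\begin{itemize}
\item $e\real a\in b$ iff $e_1\real a=c$ for some $c$ such that $(e_0,c)\in b$;
\item $e\real a=b$ iff $e_0n\real c\in b$ for all $(n,c)\in a$, and $e_1n\real c\in a$ for all $(n,c)\in b$;
\item Kleene's clauses for $\bot,\land,\lor,\to$;
\item $e\real\forall x\,F(x)$ (resp.\ $\exists x\,F(x)$) iff $e\real F(a)$ for every (resp.\ some) name $a$.
\end{itemize}

\begin{thm}[McCarty \cite{mcc}; see also \cite{rat06}]\label{mcc}
From a proof of $F$ in {\rm IZF + RDC + CT + MP}, one obtains effectively a program which, provably in {\rm ZF + V = L}, halts and returns a realizer of $F$.
\end{thm}
When we have such a program, we say that $F$ \emph{holds in $\cN$}. The proof of Theorem~\ref{mcc} allows extra predicate symbols in all schemes, provided that their realizers are defined in $\cM$ and that substitution of equals is realized.

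We write $\langle a,b\rangle$ for the usual name of the ordered pair. The integers of $\cN$ are the $\underline n=\{(m,\underline m)\;;\;m<n\}$, and its set $\omega$ is $\{(n,\underline n)\;;\;n\in\omega\}$. We shall use without comment the fact that a realizer can be transported along a realized equality, by a program which does not depend on the names involved.

\subsection*{The classical ordinals}
For each ordinal $\alpha$ of $\cM$, let $\bar\alpha=\{(0,\bar\beta)\;;\;\beta<\alpha\}$. For each relation $R$ on ordinals which is definable in $\cM$, we add a predicate symbol $R$, with
\[
e\real R(a_1,\ldots,a_k)\iff e\real a_1=\bar\alpha_1\land\cdots\land a_k=\bar\alpha_k\text{ for some }(\alpha_1,\ldots,\alpha_k)\in R.
\]
The class of all ordinals gives the predicate $\cO$. In $\cN$, Greek letters range over $\cO$, and the expressions $<$, $\le$, ``cardinal'', ``regular'' refer to these predicates.

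\begin{lem}[Transfer]\label{transfer}
In $\cN$, the class $\cO$ is transitive, and $\xi<\eta$ is equivalent to $\xi\in\eta$. Moreover, let $F$ be built from the new predicates and $=$ by means of $\bot,\land,\to$ and quantifiers over $\cO$. There is an integer $e_F$ which realizes $F(\bar\alpha_1,\ldots,\bar\alpha_k)$ whenever $\cM\models F(\alpha_1,\ldots,\alpha_k)$; otherwise this formula has no realizer.
\end{lem}
\begin{proof}
By induction on $\max(\alpha,\beta)$, the formula $\bar\alpha=\bar\beta$ has a realizer only if $\alpha=\beta$. A realizer of $x\in\bar\alpha$ gives one of $x=\bar\beta$ for some $\beta<\alpha$. Since $\forall x(x=x)$ is realized, we get the first assertion and the atomic case of the second. The rest is an induction on $F$: use a constant function for $\to$, and note that a realizer of a quantified formula does not mention the value of the variable.
\end{proof}
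Hence the definable functions on ordinals, such as $\max$ and successor, are available on $\cO$, with all those of their properties which involve no disjunction. We fix one of them, $\col$, such that $\col(\xi)\le\xi$ and, for every infinite cardinal $\theta$, each $i<\theta$ is the value of $\col$ at cofinally many $\xi<\theta$. The first projection of G\"odel's pairing will do.

Disjunctions do not transfer. In particular, $\xi\le\eta$ is weaker than $\xi<\eta\lor\xi=\eta$. We say that $\xi,\eta$ are \emph{comparable} if $\xi<\eta\lor\xi=\eta\lor\eta<\xi$. A \emph{chain} is a trichotomous subset of $\cO$. For instance $N=\{(n,\bar n)\;;\;n\in\omega\}$ is a chain, included in $\bar\omega$ and order isomorphic with $\omega$.

A set $X\subseteq\cO$ is \emph{thin} if, for every uncountable regular $\theta$, there is $\beta<\theta$ such that $X\cap\theta\subseteq\beta$.

\begin{lem}\label{thin}
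The following hold in $\cN$.

i) Every subset of $\cO$ is included in an element of $\cO$.

ii) Singletons, subsets of thin sets and unions of two thin sets are thin.

iii) Let $\theta$ be an infinite cardinal, $A\subseteq\theta$ and $(X_\zeta)_{\zeta\in A}$ a family of thin sets. Then $\{\eta\in\bigcup_\zeta X_\zeta\;;\;\theta\le\eta\}$ is thin. If $\theta=\bar\omega$, the whole union is thin.
\end{lem}
\begin{proof}
Let $e\real X\subseteq\cO$, and let $X^*$ be the set of those $\xi$ for which $\bar\xi\in X$ has a realizer. Then $X\subseteq\bar\delta$ is realized as soon as $X^*\subseteq\delta$, by an integer computed from $e$. This gives (i). In the same way, ``$X$ is thin'' has a realizer iff $X^*$ is thin in $\cM$, and then a realizer is computed from $e$ alone. This gives (ii).

In (iii), let $Y$ be the set considered. For $\zeta\in A^*$, all the names which are realized to be the value of the family at $\bar\zeta$ have the same ${}^*$, and it is thin. So $Y^*$ is included in a union of at most $\theta$ thin sets. This union is bounded in every regular cardinal $>\theta$, and the other uncountable regular cardinals do not meet $Y^*$.
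\end{proof}

\subsection*{Counting}
A \emph{rule} is a pair $(c,\eta)$, where $c\subseteq\eta$ is a chain; we call $\eta$ its \emph{head}. Let $R_\theta$ be the set of those sets of rules whose heads are bounded by some $\beta<\theta$. A set is \emph{covered by $\theta$} if it is included in the image of a function with domain $\theta$. A cardinal is \emph{suitable} if it is the successor of an uncountable regular cardinal.

\begin{lem}\label{count}
The following hold in $\cN$.

i) For every set $X$ and every $\delta$, some suitable $\theta>\delta$ covers $X$.

ii) If $\theta$ is suitable, it covers $\theta\times R_\theta$.
\end{lem}
\begin{proof}
For any sequence of names $(x_i)_{i<\theta}$, the name $\{(0,\langle\bar i,x_i\rangle)\;;\;i<\theta\}$ is realized to be a function with domain $\bar\theta$, by a fixed integer. This is because $\bar i=\bar j$ has a realizer only if $i=j$. For (i), let the $x_i$ list the names which occur in $X$.

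ii) We use Bauer's observation \cite{bau} that chains have countably many elements. Let $e$ realize ``$c\subseteq\bar\beta$ is a chain''. From realizers $m,n$ of $\bar\xi\in c$ and $\bar\eta\in c$, we compute which of $\xi<\eta$, $\xi=\eta$, $\eta<\xi$ holds, without knowing $\xi,\eta$. When $m=n$, the answer must be ``$=$'', since we may take $\eta=\xi$. So each $n$ realizes $\bar\xi\in c$ for at most one $\xi$, which we call $g(n)$. From $e$ we compute a realizer of $c=c_g$, where $c_g=\{(n,\overline{g(n)})\;;\;n\in\dom g\}$.

Therefore, a realizer of ``$s$ is a set of rules with heads $<\bar\beta$'' gives a realizer of the equality of $s$ with the name
\[
\{(n,\langle c_g,\bar\eta\rangle)\;;\;\eta<\beta,\ g\text{ a partial map from }\omega\text{ to }\beta,\ n\real\langle c_g,\bar\eta\rangle\in s\}.
\]
Let $\theta=\lambda^+$. By GCH, we have $\lambda^{\aleph_0}=\lambda$ and $2^\lambda=\theta$. Thus there are at most $\theta$ names $s'$ of this form with $\beta<\theta$. Let the $x_i$ list the pairs $\langle\bar j,s'\rangle$ with $j<\theta$.
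\end{proof}

\subsection*{Choosing witnesses}
In \cite[Section 2]{kri21}, a counterexample is chosen for each stack. The next lemma is a transfinite version of this device: we choose a witness for each realizer, at cofinally many steps of a recursion.

\begin{lem}\label{wit}
For every formula $\Psi(j,g,z)$, with parameters, the following hold in $\cN$.

i) Let $\theta$ be a suitable cardinal which covers $J$. There is a function $f$ with domain $\theta$ such that, for all $j\in J$ and all $z$,
\[
(\forall\xi<\theta)\,\Psi(j,f\res\xi,z)\ \to\ (\forall\beta<\theta)(\exists\zeta<\theta)\bigl(\beta<\zeta\land\Psi(j,f\res\zeta,f(\zeta))\bigr).
\]

ii) There is a function $f$ with domain $\bar\omega$ such that, for all $j\in\omega$ and all $z$,
\[
(\forall\xi<\bar\omega)\,\Psi(j,f\res\xi,z)\ \to\ (\exists\zeta\in N)\,\Psi(j,f\res\zeta,f(\zeta)).
\]
\end{lem}
\begin{proof}
i) Composing with a covering function, we may suppose that $J=\theta$. In $\cM$, take a map $\zeta\mapsto(j_\zeta,n_\zeta)$ from $\theta$ to $\theta\times\omega$ which takes each value cofinally often. Define names $x_\zeta$ by recursion. Put $f_\zeta=\{(0,\langle\bar\xi,x_\xi\rangle)\;;\;\xi<\zeta\}$, and let $x_\zeta$ be the first name $z$ such that $n_\zeta\real\Psi(\bar j_\zeta,f_\zeta,z)$, or $\emptyset$ if there is none. Let $f=f_\theta$. The equalities $f\res\bar\zeta=f_\zeta$ and $f(\bar\zeta)=x_\zeta$ are realized by fixed integers.

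All the true formulas $\bar\xi<\bar\theta$ have a common realizer. So, from a realizer of the hypothesis for $\bar j$ and $z$, we compute a \emph{single} $n$ which realizes $\Psi(\bar j,f_\xi,z)$ for \emph{all} $\xi<\theta$. Given $\beta$, take $\zeta>\beta$ with $(j_\zeta,n_\zeta)=(j,n)$. By the choice of $x_\zeta$, we have $n\real\Psi(\bar j,f_\zeta,x_\zeta)$. Hence a realizer of the conclusion, computed from $n$.

ii) Proceed in the same way, with $\underline j$ instead of $\bar j$ and with a recursive bijection $\zeta\mapsto(j_\zeta,n_\zeta)$ from $\omega$ onto $\omega^2$. A realizer of $\underline j\in\omega$ gives $j$. We can therefore compute $\zeta$, hence a realizer of $\bar\zeta\in N$.
\end{proof}

\section{The forcing conditions}\label{s2}
In this section and the next, we argue intuitionistically inside $\cN$.

The rule $(c,\eta)$ is meant to say: \emph{if your part below $\eta$ is $c$, you must contain $\eta$.} For a set of rules $p$ and a set $d\subseteq\cO$, put
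\[
p[d]=\{\eta\;;\;(d\cap\eta,\eta)\in p\}.
\]
We say that $d$ \emph{obeys} $p$ if $p[d]\subseteq d$, and that it \emph{obeys $p$ below $\delta$} if $p[d]\cap\delta\subseteq d$. We say that $\eta$ is \emph{active for $p$ at $d$} if $\eta\in p[d]$ and $d$ obeys $p$ below $\eta$. This property depends only on $d\cap\eta$.

For two sets of rules, $q\le p$ means:
\begin{center}
\emph{if $c$ is a chain, $\eta\in p[c]$ and $c$ obeys $q$ below $\eta$, then $\eta\in q[c]$.}
\end{center}

\begin{lem}\label{order}
If $q\le p$ and a chain obeys $q$ below $\delta$, then it obeys $p$ below $\delta$. The relation $\le$ is transitive, and $p\subseteq q$ implies $q\le p$.
\end{lem}
\begin{proof}
Let $c$ be this chain and $\eta\in p[c]\cap\delta$. Then $c$ obeys $q$ below $\eta$, so $\eta\in q[c]\cap\delta\subseteq c$. Transitivity follows, and the last assertion is clear.
\end{proof}

A \emph{condition} is a set of rules $p$ such that:
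\begin{enumerate}
\item $(\emptyset,0)\in p$;
\item the set of heads of $p$ is thin;
\item for every chain $c$, any two ordinals which are active for $p$ at $c$ are comparable.
\end{enumerate}
The conditions form a class, with greatest element $\mathbf 1=\{(\emptyset,0)\}$.

\begin{lem}\label{ext}
If $\eta$ is active for a condition $r$ at a chain $c$, there is a chain $d$ which obeys $r$ and contains $\eta$.
\end{lem}
\begin{proof}
Let $b=c\cap\eta$. Define the set $d$ by $\in$-recursion:
\[
\chi\in d\iff\chi\in b\ \lor\ \bigl(\eta\le\chi\land(d\cap\chi,\chi)\in r\bigr).
\]
Then $d\cap\eta=b$, and therefore $\eta\in d$. We show by induction on $\delta$ that $d_\delta=b\cup(d\cap\delta)$ is a chain and that $d$ obeys $r$ below $\delta$. This suffices, since any two elements of $\cO$ lie below a third one.

Let $\mu<\delta$. By the induction hypothesis, $d_\mu$ is a chain and $d$ obeys $r$ below $\mu$. If $\chi\le\mu$ and $\chi\in r[d]$, then $d_\mu\cap\chi=d\cap\chi$, so that $\chi$ is active for $r$ at $d_\mu$. So is $\eta$, because $d_\mu\cap\eta=c\cap\eta$. By (3), all these ordinals are comparable with one another.

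Now let $\chi\in r[d]\cap\delta$. Taking $\mu=\chi$, we get $\chi<\eta$ or $\eta\le\chi$. In the first case, $d\cap\chi=c\cap\chi$; thus $\chi\in r[c]\cap\eta\subseteq b$. In the second case, $\chi\in d$ by definition. So $d$ obeys $r$ below $\delta$.

Finally, an element of $d_\delta$ is either in $b$, or is $\ge\eta$ and in $r[d]\cap\delta$. The set $b$ is a chain, and its elements are smaller than those of the second kind. Two elements $\chi,\chi'$ of the second kind are comparable, as we see by taking $\mu=\max(\chi,\chi')$.
\end{proof}

\subsection*{Markers}
Let $[\xi]$ be the set of all rules with head $\xi$. We say that $\xi$ is a \emph{marker} of $r$ if $r\le[\xi]$. The generic chain will consist of the markers of the conditions in the generic filter.

\begin{lem}\label{mark}
Let $r$ be a condition.

i) A marker of $r$ is comparable with every other marker of $r$, and with every ordinal which is active for $r$ at some chain.

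ii) If all the heads of $r$ are $<\xi$, then $r\cup[\xi]$ is a condition.

iii) The same is true if $\xi<\theta$, where $\theta$ is a marker of $r$, and those heads of $r$ which are $<\theta$ are $<\xi$.
\end{lem}
\begin{proof}
A chain which obeys $r$ contains all its markers. So (i) follows from Lemma~\ref{ext}; for the first assertion, use the fact that $0$ is active at $\emptyset$.

An ordinal which is active for $r\cup[\xi]$ at a chain is either equal to $\xi$ or active for $r$ at this chain. It therefore suffices to compare $\xi$ with an ordinal $\eta$ which is active for $r$. This is immediate in (ii). In (iii), we have $\eta<\theta$ or $\theta\le\eta$ by (i), hence $\eta<\xi$ or $\xi<\eta$.
\end{proof}

\subsection*{Countable unions}
\begin{lem}\label{union}
Let $p$ be a condition, $A\subseteq N$, and let $r_\zeta\le p$ be conditions for $\zeta\in A$, such that $r_\zeta\le r_\xi$ whenever $\xi<\zeta$. Then $p^*=p\cup\bigcup_{\zeta\in A}r_\zeta$ is a condition.
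\end{lem}
\begin{proof}
Its heads form a thin set by Lemma~\ref{thin}. Let $\eta,\eta'$ be active for $p^*$ at a chain $c$. The two corresponding rules belong to two terms of the union. Since $N$ is a chain, one of these terms, say $r$, is $\le$ both of them. As $r\subseteq p^*$, the chain $c$ obeys $r$ below $\eta$ and below $\eta'$. Thus $\eta,\eta'$ are active for $r$ at $c$, hence comparable.
\end{proof}

\begin{lem}\label{noreal}
Let $F(j,r)$ be a formula such that $F(j,r)$ implies $F(j,r')$ for all conditions $r'\le r$. Below every condition $p$, there is a condition $p^*$ such that $F(j,q)$ implies $F(j,p^*)$, for every $j\in\omega$ and every condition $q\le p^*$.
\end{lem}
\begin{proof}
For a function $g$ whose domain is an ordinal $\le\bar\omega$, define $T(g)$ by recursion on this domain. Call $\zeta\in N\cap\dom g$ \emph{good} if $g(\zeta)$ is a condition and $g(\zeta)\le T(g\res\zeta)$. Let $T(g)$ be the union of $p$ and of the $g(\zeta)$ with $\zeta$ good.

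Apply Lemma~\ref{wit}(ii) to the formula ``$z$ is a condition, $z\le T(g)$ and $F(j,z)$''. We get a function $f$, and $p^*=T(f)$ is a condition by Lemma~\ref{union}. Suppose that $q\le p^*$ and $F(j,q)$. For every $\xi<\bar\omega$, we have $T(f\res\xi)\subseteq p^*$, hence $q\le T(f\res\xi)$. So there is a good $\zeta$ such that $F(j,f(\zeta))$. Since $f(\zeta)\subseteq p^*$, we get $F(j,p^*)$.
\end{proof}

\subsection*{Long unions}
We cannot take the union of conditions indexed by an uncountable $\theta$, because the indices are not comparable. Instead, we make the condition with index $\zeta$ take effect only in those chains which contain $\zeta$. The resulting theorem plays the part of Easton's lemma \cite{eas}: a family of $\theta$ questions is reduced to questions about rules with heads below $\theta$.

\begin{thm}\label{red}
Let $F(i,r,y)$ be a formula, $p$ a condition and $\theta$ a suitable marker of $p$. There are a condition $p^*\le p$ and a set $W$ of triples $(i,s,y)$, with $i<\theta$ and $s\in R_\theta$, such that:

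a) If $(i,s,y)\in W$, there is a condition $r$ such that $F(i,r,y)$ and such that $q\le p^*$ and $q\le s$ imply $q\le r$.

b) If $i<\theta$, $q\le p^*$ is a condition and $F(i,q,y')$, then there are a condition $q'\le q$ and a triple $(i,s,y)\in W$ such that $q'\le s$.
\end{thm}
\begin{proof}
Write $r|\theta$ for the set of rules of $r$ with head $<\theta$. If $r$ is a condition, then $r|\theta\in R_\theta$ by thinness.

For a function $g$ whose domain is an ordinal $\le\theta$, define $T(g)$ by recursion on this domain. Call $\zeta\in\dom g$ \emph{good} if $g(\zeta)$ is a triple $(i_\zeta,r_\zeta,y_\zeta)$ such that
\[
i_\zeta<\theta,\qquad r_\zeta\text{ is a condition},\qquad F(i_\zeta,r_\zeta,y_\zeta),\qquad r_\zeta\le T(g\res\zeta).
\]
In this case, let $s_\zeta=(r_\zeta|\theta)\cup[\zeta]$, which belongs to $R_\theta$. Put
\[
T(g)=p\ \cup\bigcup_{\zeta\text{ good}}\{(c,\eta)\in r_\zeta\;;\;\theta\le\eta\text{ and }c\text{ obeys }s_\zeta\}.
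\]
Note that a chain which obeys $s_\zeta$ contains $\zeta$, and that whether $c$ obeys $s_\zeta$ depends only on $c\cap\theta$.

Apply Lemma~\ref{wit}(i) with $J=\theta\times R_\theta$, which is allowed by Lemma~\ref{count}. For $\Psi((i,s),g,z)$ take the formula
\begin{center}
``$z=(i,r,y)$ for some $y$ and some condition $r\le T(g)$ with $F(i,r,y)$ and $r|\theta=s$''.
\end{center}
We get a function $f$, to which the word ``good'' refers from now on. Set
\[
p^*=T(f),\qquad W=\{(i_\zeta,s_\zeta,y_\zeta)\;;\;\zeta\text{ good}\}.
\]
We have $p\subseteq T(f\res\xi)\subseteq p^*$ for every $\xi<\theta$. In particular, $r_\zeta\le p$ for good $\zeta$, so $\theta$ is a marker of $r_\zeta$. Lemma~\ref{mark}(i) then gives the following alternative:
\begin{itemize}
\item[$(*)$] Let $\eta$ be active for $r_\zeta$ at a chain $c$. Either $\eta<\theta$, and then $\eta\in s_\zeta[c]$. Or $\theta\le\eta$, and then $\eta\in p^*[c]$ provided that $c$ obeys $s_\zeta$.
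\end{itemize}

\emph{Step 1. If a chain $c$ obeys $s_\zeta$ and obeys $p^*$ below $\delta$, then it obeys $r_\zeta$ below $\delta$.}

We show by induction on $\eta$ that $\eta\in r_\zeta[c]\cap\delta$ implies $\eta\in c$. By the induction hypothesis, $\eta$ is active for $r_\zeta$ at $c$. By $(*)$, it belongs to $s_\zeta[c]$ or to $p^*[c]\cap\delta$, and both sets are included in $c$.

\emph{Step 2. $p^*$ is a condition.}

Its heads form a thin set by Lemma~\ref{thin}. Let $\eta,\eta'$ be active for $p^*$ at a chain $c$. Each of the rules $(c\cap\eta,\eta)$ and $(c\cap\eta',\eta')$ is in $p$, or comes from a good index $\zeta$ such that $c$ obeys $s_\zeta$. If both are in $p$, then $\eta,\eta'$ are active for $p$, hence comparable.

Otherwise, there are one or two such indices. They belong to $c$, so we can take the greater one, say $\zeta$. Both rules are then in $r_\zeta\cup T(f\res\zeta)$. By Step 1, $c$ obeys $r_\zeta$ below $\eta$ and below $\eta'$. Since $r_\zeta\le T(f\res\zeta)$, it follows that $\eta$ and $\eta'$ are active for $r_\zeta$ at $c$. Hence they are comparable.

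\emph{Step 3. Proof of (a).}

Let $\zeta$ be good, $q\le p^*$ and $q\le s_\zeta$. We prove $q\le r_\zeta$. Fix a chain $c$. We show by induction on $\eta$ that, if $\eta\in r_\zeta[c]$ and $c$ obeys $q$ below $\eta$, then $\eta\in q[c]$. By the induction hypothesis, $r_\zeta[c]\cap\eta\subseteq q[c]\cap\eta\subseteq c$. So $\eta$ is active for $r_\zeta$ at $c$, and $(*)$ applies.

If $\eta<\theta$, then $\eta\in s_\zeta[c]$, and we conclude by $q\le s_\zeta$. If $\theta\le\eta$, then $c$ obeys $q$ below $\theta$, so it obeys $s_\zeta$ by Lemma~\ref{order}. Thus $\eta\in p^*[c]$, and we conclude by $q\le p^*$.

\emph{Step 4. Proof of (b).}

Let $z=(i,q,y')$, and let $\beta<\theta$ bound the heads of $q|\theta$. For every $\xi<\theta$, we have $q\le p^*\le T(f\res\xi)$, so that $\Psi((i,q|\theta),f\res\xi,z)$ holds. By the choice of $f$, there is a good $\zeta>\beta$ such that $i_\zeta=i$ and $r_\zeta|\theta=q|\theta$. Now $\theta$ is a marker of $q$. By Lemma~\ref{mark}(iii), $q'=q\cup[\zeta]$ is a condition. It includes both $q$ and $s_\zeta$.
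\end{proof}

\section{The generic extension}\label{s3}
We add a unary predicate symbol $G$ to the language of $\cN$. For each formula $F$ of the new language, we define a formula $p\forc F$ of the old one. The variables $p,q,r$ range over conditions.
\begin{itemize}
\item $p\forc F$ is $F$, if $F$ is $\bot$ or an atomic formula without $G$.
\item $p\forc G(s)$ iff $s$ is a set of rules and $(\forall q\le p)(\exists r\le q)\,r\le s$.
\item $p\forc F\land F'$ iff $p\forc F$ and $p\forc F'$; and $p\forc\forall x\,F$ iff $\forall x(p\forc F)$.
\item $p\forc F\to F'$ iff $(\forall q\le p)(q\forc F\to q\forc F')$.
\item $p\forc F\lor F'$ iff $(\forall q\le p)(\exists r\le q)(r\forc F\lor r\forc F')$.
\item $p\forc\exists x\,F$ iff $(\forall q\le p)(\exists r\le q)\exists x(r\forc F)$.
\end{itemize}
This is the constructive form of forcing used for Goodman's theorem \cite{goo,bee}. Since the atomic clauses involve no recursion, it makes sense for a class of conditions. The following facts are immediate by induction on $F$:
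\begin{itemize}
\item if $p\forc F$ and $q\le p$, then $q\forc F$;
\item if $(\forall q\le p)(\exists r\le q)\,r\forc F$, then $p\forc F$;
\item if $G$ does not occur in $F$, then $p\forc F$ is equivalent to $F$.
\end{itemize}
By the first two, the formulas forced by $p$ are closed under intuitionistic deduction. We say that $F$ \emph{is forced} if $\mathbf 1\forc F$. By the third fact, everything which holds in $\cN$ is forced.

\begin{thm}\label{forced}
The following statements are forced; $F$ may contain $G$ and parameters.

i) The schemes of $\in$-induction and {\rm RDC}.

ii) $G(\emptyset)$. If $G([\xi])$ and $G([\eta])$, then $\xi,\eta$ are comparable.

iii) Every set is covered by a suitable $\theta$ such that $G([\theta])$. For any suitable $\theta$ such that $G([\theta])$ and any $i<\theta$, there is $\xi<\theta$ with $G([\xi])$ and $\col(\xi)=i$.

iv) If $\theta$ is suitable and $G([\theta])$, there is a set $W$ of triples $(i,s,y)$, with $s\in R_\theta$, such that for all $i<\theta$:
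\begin{gather*}
(i,s,y)\in W\land G(s)\to F(i,y),\\
\exists y\,F(i,y)\to\exists s\exists y\bigl((i,s,y)\in W\land G(s)\bigr).
\end{gather*}

v) There is $X\subseteq\omega$ such that $(\forall n\in\omega)(n\in X\leftrightarrow F(n))$.
\end{thm}
\begin{proof}
i) If $p$ forces the hypothesis of $\in$-induction for $F$, then $p\forc F(x)$ follows by $\in$-induction on $x$ in $\cN$.

Suppose that $p$ forces $A(x_0)$ and $\forall x(A(x)\to\exists y(A(y)\land B(x,y)))$. Let $r_0\le p$. By RDC in $\cN$, there are a decreasing sequence of conditions $r_n$ and a sequence $x_n$ such that $r_{n+1}\forc A(x_{n+1})\land B(x_n,x_{n+1})$. By Lemma~\ref{union}, $\bigcup_nr_n$ is a condition. It forces that $(x_n)$ is the required sequence.

ii) Every condition is $\le\emptyset$. If $p$ forces $G([\xi])$ and $G([\eta])$, then $\xi,\eta$ are markers of some $r\le p$. Apply Lemma~\ref{mark}(i).

iii) Given $q$ and a set $a$, Lemmas~\ref{thin} and~\ref{count} give a suitable $\theta$ which covers $a$ and lies above the heads of $q$. Then $q\cup[\theta]$ is a condition which forces $G([\theta])$.

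Next, let $\theta$ be a suitable marker of $r$, and let $i<\theta$. Choose $\xi<\theta$ above the heads of $r|\theta$, with $\col(\xi)=i$. Then $r\cup[\xi]$ is a condition, by Lemma~\ref{mark}(iii), and it forces $G([\xi])$.

iv) Below a condition which forces $G([\theta])$, the conditions $p$ which have $\theta$ as a marker are dense. For such a $p$, apply Theorem~\ref{red} to the formula $r\forc F(i,y)$. We check that $p^*$ forces both implications.

Let $(i,s,y)\in W$, and let $q\le p^*$ force $G(s)$. The conditions $\le s$ are dense below $q$, and they force $F(i,y)$ by (a). So $q\forc F(i,y)$.

Let $q\le p^*$ force $\exists y\,F(i,y)$. The conditions which force some $F(i,y')$ are dense below $q$. By (b), so are those which force $G(s)$ for some $(i,s,y)\in W$.

v) Apply Lemma~\ref{noreal} to the formula $r\forc F(n)$. Then $p^*$ forces that the set $X=\{n\in\omega\;;\;p^*\forc F(n)\}$ is as required.
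\end{proof}

\subsection*{The strong membership relation}
In the rest of this section, we reason from forced statements. Put
\[
x\eps y\iff\exists s\bigl((x,s)\in y\land G(s)\bigr).
\]
Let $\dom y=\{x\;;\;\exists s\,(x,s)\in y\}$ and $a^\bullet=a\times\{\emptyset\}$. Thus $x\eps a^\bullet$ is equivalent to $x\in a$. If $x\eps y$, then $x$ is in the transitive closure of $y$. So we have $\varepsilon$-induction for all formulas.

\begin{lem}\label{sep}
Let $\theta$ be a suitable cardinal which covers $a$, such that $G([\theta])$. For every formula $F$:

i) there is $b\subseteq a\times R_\theta$ such that $\forall x(x\eps b\leftrightarrow x\in a\land F(x))$;

ii) there is $b$ such that $(\forall x\in a)(\exists y\,F(x,y)\to(\exists y\in b)F(x,y))$.
\end{lem}
\begin{proof}
Let $g$ be a function on $\theta$ whose image includes $a$. For (i), apply Theorem~\ref{forced}(iv) to the formula $y=g(i)\land y\in a\land F(y)$, and take
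\[
b=\{(y,s)\;;\;y\in a\land\exists i<\theta\ (i,s,y)\in W\}.
\]
For (ii), apply it to $F(g(i),y)$, and let $b$ be the set of third components of $W$.
\end{proof}
By Theorem~\ref{forced}(iii), such a $\theta$ exists for every $a$. The point is that it does not depend on $F$.

\subsection*{The extensional model}
We pass from $\varepsilon$ to an extensional relation by Friedman's method \cite{fri}. Call $B$ a \emph{bisimulation} if, whenever $(u,v)\eps B$, each $u'\eps u$ has some $v'\eps v$ with $(u',v')\eps B$, and symmetrically. Write $x\simeq y$ if $(x,y)\eps B$ for some bisimulation $B$. Then
\[
x\simeq y\iff(\forall u\eps x)(\exists v\eps y)\,u\simeq v\ \land\ (\forall v\eps y)(\exists u\eps x)\,u\simeq v.
\]
The direct implication is clear. For the converse, use Lemma~\ref{sep}(i) to get a set $B$ whose $\varepsilon$-elements are the pairs which satisfy the right hand side and whose components lie in the transitive closure of $\{x,y\}$. It is a bisimulation, by the direct implication.

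By $\varepsilon$-induction, $\simeq$ is an equivalence relation. Put $x\in^*y$ iff $(\exists v\eps y)\,x\simeq v$. This relation is compatible with $\simeq$. For a formula $F$ of set theory, $F^*$ is obtained by replacing $\in$ and $=$ with $\in^*$ and $\simeq$. We say that $F$ \emph{holds in $\cN[G]$} if $F^*$ is forced.

\begin{thm}\label{model}
The axioms of {\rm IZF + RDC + WQ} hold in $\cN[G]$. For every sentence $F$ of second order arithmetic, $F^*\leftrightarrow F$ is forced.
\end{thm}
\begin{proof}
Extensionality follows from the above equivalence, and $\in$-induction from $\varepsilon$-induction. Separation and collection follow from Lemma~\ref{sep} applied to $\dom a$, since the formulas $F^*$ are compatible with $\simeq$.

Given separation, it suffices for the next three axioms to find a large enough set. For pairing, take $\{a,b\}^\bullet$. For union, take $(\bigcup_{x\in\dom a}\dom x)^\bullet$. For the power set, let $\theta$ be as in Lemma~\ref{sep} for $\dom a$, and take $\mathcal P(\dom a\times R_\theta)^\bullet$. Indeed, suppose that $(x\subseteq a)^*$. There is $b\subseteq\dom a\times R_\theta$ such that $z\eps b\leftrightarrow z\eps a\land z\in^*x$, and then $x\simeq b$.

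Define $\check x=\{\check y\;;\;y\in x\}^\bullet$. By $\in$-induction, $\check x\simeq\check y$ is equivalent to $x=y$, and therefore $\check x\in^*\check y$ is equivalent to $x\in y$. Moreover, every $z\in^*\check y$ is $\simeq\check x$ for some $x\in y$. The map $x\mapsto\check x$ preserves successors and pairs. We have induction on $\omega$ for formulas containing $G$. It follows that $\check\omega$ is the set of integers of $\cN[G]$, and that its addition and multiplication are the images of the old ones. By Theorem~\ref{forced}(v), each of its subsets is $\simeq\check X$ for some $X\subseteq\omega$. This proves the axiom of infinity and the last assertion of the theorem.

The ordered pair of $\cN[G]$ is $\op(x,y)=\{\{x\}^\bullet,\{x,y\}^\bullet\}^\bullet$. A sequence $(x_n)$ gives the sequence $\{\op(\check n,x_n)\;;\;n\in\omega\}^\bullet$ of $\cN[G]$. So RDC follows from Theorem~\ref{forced}(i).

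It remains to prove WQ. Given $a$, take a suitable $\theta$ such that $G([\theta])$, and a function $g$ on $\theta$ whose image includes $\dom a$. Put
\[
w=\{(\check\xi,[\xi])\;;\;\xi<\theta\},\qquad h=\{(\op(\check\xi,g(\col\xi)),[\xi])\;;\;\xi<\theta\}.
\]
In $\cN[G]$, the set $w$ is trichotomous by Theorem~\ref{forced}(ii). The set $h$ is a function with domain $w$, because $\check\xi\simeq\check\eta$ implies $\xi=\eta$. Its image includes $a$, by Theorem~\ref{forced}(iii). Restrict $h$ to the inverse image of $a$.
\end{proof}

\section{A program for Zorn's lemma (and others)}\label{s4}
We take Zorn's lemma in the following form. \emph{Let $(X,\preceq)$ be a preordered set in which every subset satisfying $\forall x\forall y(x\preceq y\lor y\preceq x)$ has an upper bound. Then there is $x\in X$ such that $x\preceq y$ implies $y\preceq x$, for all $y\in X$.}

\begin{lem}\label{zorn}
{\rm IZF + WQ} proves Zorn's lemma.
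\end{lem}
\begin{proof}
Let $h$ map a trichotomous set $w$ onto $X$. Define $K\subseteq w$ by $\in$-recursion: $a\in K$ iff $h(b)\preceq h(a)$ for all $b\in a\cap K$. By trichotomy, the image of $K$ is totally preordered. Let $x$ be an upper bound of it, and suppose that $x\preceq y=h(a)$. Then $h(b)\preceq x\preceq h(a)$ for all $b\in K$. So $a\in K$, and therefore $y\preceq x$.
\end{proof}

\begin{thm}\label{main}
For every theorem $F$ of {\rm IZF + RDC + WQ + CT + MP}, in particular for Zorn's lemma, there is a program $\Theta_F$ which returns a realizer of $\mathbf 1\forc F^*$. If $F$ is a sentence of second order arithmetic, there is also a program which returns a realizer of $F$. These programs are obtained effectively from the proof of $F$, and their correctness is provable in {\rm ZF + V = L}.

Hence, if {\rm ZF} is consistent, so is {\rm IZF + RDC + CT + MP +} Zorn's lemma.
\end{thm}
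\begin{proof}
The statements CT and MP belong to second order arithmetic and hold in $\cN$. By Theorem~\ref{model}, they hold in $\cN[G]$, as do the other axioms. So $\mathbf 1\forc F^*$ holds in $\cN$. Indeed, Sections~\ref{s2} and~\ref{s3} turn the proof of $F$ into a proof of this formula in IZF + RDC + CT + MP, from finitely many instances of Lemmas~\ref{transfer} to~\ref{wit}. We have programs for these instances, so Theorem~\ref{mcc} gives $\Theta_F$.

If $F$ is a sentence of second order arithmetic, then $\mathbf 1\forc F^*$ implies $\mathbf 1\forc F$ by Theorem~\ref{model}, and this is equivalent to $F$. Finally, $\bot$ has no realizer.
\end{proof}

\subsection*{Example of computation}
Suppose that we have proved $\forall m\exists n\,A(m,n)$ with Zorn's lemma, where $A$ is any formula of second order arithmetic. The proof may apply the lemma to arbitrary sets, such as $\mathcal P(\mathcal P(\omega))$. Theorem~\ref{main} gives a program which, on input $m$, halts and returns an integer $n$, together with a realizer of $A(m,n)$.

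Any other sentence of second order arithmetic which holds in $\cN$ may be used as an axiom in the same way. Note also that the usual consequences of RDC + CT + MP \cite{bee,tvd} are now known to be compatible with Zorn's lemma. For instance, every function from $\mathbb R$ to $\mathbb R$ is continuous, and some infinite primitive recursive binary tree has no infinite path.

\subsection*{Programs for the axiom of choice}
We use the following theorem of Grayson \cite{gra}: for each axiom of IZF, the theory IZF proves that this axiom has value $1$ in the Heyting-valued model $V^{(H)}$, for every complete Heyting algebra $H$. The integers of $V^{(H)}$ form the set $\check\omega$, and a primitive recursive relation between integers has value $1$ or $0$ according as it is true or false.

\begin{lem}\label{heyt}
{\rm IZF + WQ} proves that {\rm WQ} has value $1$ in every $V^{(H)}$.
\end{lem}
\begin{proof}
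Let $u\in V^{(H)}$, and let $h$ map a trichotomous set $w$ onto the domain of $u$. If $a\in b$, then $\check a\in\check b$ has value $1$, and so $\check a=\check b$ has value $0$. By trichotomy of $w$, it follows that in $V^{(H)}$ the set $\check w$ is trichotomous and the pairs $(\check a,h(a))$ form a function. The image of this function includes $u$.
\end{proof}

\begin{rem}\label{classical}
If $H$ is a Boolean algebra, $V^{(H)}$ satisfies the excluded middle and WQ, hence ZFC. Take for $H$ the algebra of those truth values which are equal to their double negation. A proof in ZFC of $\forall m\exists n\,R(m,n)$, with $R$ primitive recursive, then becomes a proof in IZF + WQ of $\forall m\neg\neg\exists n\,R(m,n)$. With MP, Theorem~\ref{main} turns it into a program. In this sense, $\Theta_{\rm WQ}$ is also a program for the classical axiom of choice.
\end{rem}

\section{Elimination of Zorn's lemma}\label{s5}
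The plan is to realize, instead of a sentence $A$, the statement that $A$ has a derivation with the $\omega$-rule. The realizer describes a recursive derivation, which IZF can then check.

We need the following lemma. For arithmetic with comprehension, see Berardi \cite{ber}. The connection between intuitionistic arithmetic and recursive well orderings was studied by Friedman and \v S\v cedrov \cite{fs}.

\begin{lem}\label{wf}
Let $T\subseteq\omega^{<\omega}$ be a primitive recursive tree such that {\rm ZF} proves that $T$ has no infinite path. Then {\rm IZF} proves that, if $Z\subseteq T$ contains a node whenever it contains all its children, then $Z$ contains the root.
\end{lem}
\begin{proof}
We work in IZF. Let $H$ be the set of those $U\subseteq\omega^{<\omega}$ which contain all the sequences outside $T$ and satisfy $s\in U\leftrightarrow\forall n(s^\frown n\in U)$. It is closed under intersections. It is a complete Heyting algebra, in which $U\Rightarrow U'$ is the set of those $s$ all of whose extensions in $U$ are in $U'$. Let $U_0$ be its least element. The elements of $H$ which are equal to their double negation form a complete Boolean algebra $B$, whose least element is also $U_0$.

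Let $b_s$ be the least element of $B$ which contains $s$. We have $b_{\langle\rangle}=1$, $b_s=\bigvee_nb_{s^\frown n}$, and $b_s=0$ for $s\notin T$. Consider the set in $V^{(B)}$ to which $s$ belongs with value $b_s$. It is a subset of $T$ which contains the root and a child of each of its elements. Since $V^{(B)}$ satisfies ZF, the tree $T$ has an infinite path there. By the hypothesis, $1=0$ in $B$. In other words, $\langle\rangle\in U_0$.

Let $I$ be the least set which contains the sequences outside $T$, and contains $s$ whenever it contains all the $s^\frown n$. By induction on this definition, $s\in I$ implies $s^\frown n\in I$. Hence $I\in H$, and $\langle\rangle\in I$. Finally, $I\subseteq\{s\;;\;s\in T\to s\in Z\}$ by minimality.
\end{proof}

\subsection*{Derivations with the $\omega$-rule}
We write arithmetic with relation symbols for equality and for the graphs of $+$ and $\times$, and with unary predicate symbols $X_1,\ldots,X_k$. The only terms are variables and numerals. A \emph{$\Pi^1_1$ sentence} is $\forall X_1\ldots\forall X_k\,A$, where $A$ is a first order sentence and the $X_i$ range over all subsets of $\omega$. The case $k=0$ gives the arithmetical sentences.

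Consider the following \emph{inferences} between sentences.
\begin{itemize}
\item Without premises: the axioms of intuitionistic propositional logic; the sentences $\forall x\,B\to B(n)$ and $B(n)\to\exists x\,B$; the true atomic sentences without any $X_i$, and the negations of the false ones.
\item Modus ponens.
\item From all the $C\to B(n)$, infer $C\to\forall x\,B$.
\item From all the $B(n)\to C$, infer $\exists x\,B\to C$.
\end{itemize}
We code each inference by an integer, from which its conclusion and its $n$-th premise are obtained primitive recursively. Let $D$ be the least set of sentences closed under the inferences. Thus ``$A\in D$'' is a sentence of second order arithmetic.

\begin{lem}\label{compl}
If {\rm IZF + WQ} proves $\forall X_1\ldots\forall X_k\,A$, then it proves $A\in D$.
\end{lem}
\begin{proof}
Preorder the sentences by the relation $(B\to C)\in D$. We get a Heyting algebra in which $\forall x\,B$ and $\exists x\,B$ are the meet and the join of the $B(n)$. Let $\down B$ be the set of sentences below $B$, and let $H$ be the set of all intersections of such sets. This is the usual completion, which is constructive \cite[Chapter 13]{tvd}. It is a complete Heyting algebra, and $B\mapsto\down B$ preserves implication and all existing meets and joins.

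Interpret $X_i$ in $V^{(H)}$ by the subset of $\check\omega$ to which $n$ belongs with value $\down X_i(n)$. By induction on $B$, each sentence $B$ has value $\down B$. By Lemma~\ref{heyt}, the value of $A$ is $1$. This means that $A\in D$.
\end{proof}

\begin{thm}\label{cons}
{\rm IZF + WQ}, and therefore {\rm IZF +} Zorn's lemma, is conservative over {\rm IZF} for $\Pi^1_1$ sentences, in particular for all arithmetical sentences.
\end{thm}
\begin{proof}
Suppose that IZF + WQ proves $\forall X_1\ldots\forall X_k\,A$. By Lemma~\ref{compl} and Theorem~\ref{main}, we have a program which, provably in ZF + V = L, returns a realizer of $A\in D$.

Let $l\langle n\rangle$ be the program without input which runs $l$ on $n$. In $\cM$, define inductively the relation ``$u$ derives $B$'', where $u$ is a program without input. It holds if $u$ halts with a value $(\rho,l)$, where $\rho$ is an inference with conclusion $B$, and $l\langle n\rangle$ derives the $n$-th premise of $\rho$ whenever this premise exists.

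Consider the name $Y=\{((B,u),\underline B)\;;\;u\text{ derives }B\}$, where sentences and pairs are coded by integers. It is realized to be closed under the inferences. Indeed, we are given $\rho$ and a procedure which computes, for the $n$-th premise, a program $u_n$ deriving it. Let $l$ be the program which, on input $n$, computes $u_n$ and runs it. A program which returns $(\rho,l)$ then derives the conclusion.

Applying the realizer of $A\in D$ to $Y$, we get a realizer of $A\in Y$. So we have an explicit program $u_0$ such that ZF + V = L proves that $u_0$ derives $A$.

Define a primitive recursive tree $T$, each node of which has a label $(B,u,t)$. The root has label $(A,u_0,0)$. Let $s$ have label $(B,u,t)$.
\begin{itemize}
\item Suppose that $u$ halts within $t$ steps with a value $(\rho,l)$, where $\rho$ is an inference with conclusion $B$. For each premise $B_n$ of $\rho$, the node $s$ has the child $s^\frown n$, with label $(B_n,l\langle n\rangle,0)$.
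\item Otherwise, $s$ has the single child $s^\frown0$, with label $(B,u,t+1)$.
\end{itemize}
If $u$ derives $B$, no infinite path goes through a node with label $(B,u,t)$; this follows by induction on the definition of ``derives''. So ZF + V = L proves that $T$ has no infinite path. Well-foundedness is absolute between L and V, so ZF proves it as well.

Now argue in IZF. Fix $X_1,\ldots,X_k\subseteq\omega$, and define the truth of first order sentences by recursion, as usual. The inferences preserve truth. Therefore, the set $Z$ of nodes whose sentence is true contains a node whenever it contains all its children. By Lemma~\ref{wf}, it contains the root. So $A$ holds.
\end{proof}

The theory IZF is closed under Church's rule \cite{bee,rat08}: if it proves $\forall m\exists n\,A(m,n)$, then it proves that some explicit program computes such an $n$ from $m$. So the witnesses can be made true, and not only realized:

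\begin{cor}
Let $A$ be arithmetical. If {\rm IZF +} Zorn's lemma proves $\forall m\exists n\,A(m,n)$, there is a program $e$ such that {\rm IZF} proves $\forall m\exists n(em=n\land A(m,n))$.
\end{cor}

\begin{rem}
Theorem~\ref{cons} is the intuitionistic counterpart of the arithmetical conservativity of ZFC over ZF. The classical proof restricts the quantifiers to L, which is well ordered because the ordinals are. Intuitionistically, the ordinals are not linearly ordered, and the long well orderings have to be created.

The theorem does not extend to all of second order arithmetic. By Remark~\ref{classical}, IZF + WQ proves the double negation translation of each theorem of ZFC in that language. These theorems include the instances of countable choice, some of which are not provable in ZF \cite{lev}.
\end{rem}

\end{document}
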